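\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
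\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Xzero}{\mathcal X_0}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

\title{Solving Hypergraph Laplacian Systems by Linear Min-Cost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida proved that the Poisson problem for the cut-based Laplacian of a hypergraph of incidence size $P$ can be solved in $P^{1+o(1)}$ time, with a primal point and an exactly feasible dual certificate that are optimal up to $\exp(-\log^C P)$.
We give a short proof of this theorem whose only external ingredient is exact min-cost flow with linear costs.
The key observation is that the counting gadget of Disser and Skutella, designed as a hard instance for flow algorithms, reproduces a quadratic cost on a grid of $2^k+1$ points with only $4k+1$ linear-cost arcs.
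Placing one gadget in each hyperedge turns the Poisson problem into a single integral min-cost-flow instance.
An optimal flow gives the dual certificate, and its node potentials give the primal point.
No convex-flow solver, recovery stage, or repair of the certificate is needed.
\end{abstract}

\section{Introduction}

Linear systems in graph Laplacians can be solved in nearly linear time \cite{ST14}, and this fact supports a large part of algorithmic graph theory.
For hypergraphs, a standard counterpart is the cut-based Laplacian \cite{HSJR13,CLTZ18}, which is nonlinear and set-valued.
Fujii, Soma, and Yoshida \cite{FSY18} solved the associated systems in polynomial time, and Yoshida \cite{Yos26} recently brought the running time down to almost linear.

Yoshida's proof has two stages.
The first solves a quadratic flow problem approximately with the convex-flow framework of \cite{CKLPPS25}.
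The second extracts a primal point from that approximate solution by solving a linear min-cost-flow problem exactly.
Most of the work goes into verifying the hypotheses of the framework and controlling the errors passed from one stage to the next.
We show that the exact linear solver is enough by itself.

\subsection{Problem setting}

We keep the notation of \cite{Yos26}.
Let $H=(V,E,w)$ be a connected hypergraph with positive weights, given by its incidence lists, and let $P:=\sum_{e\in E}|e|$.
Write
\[
d_v:=\sum_{e\ni v}w_e,\qquad
\Xzero:=\Bigl\{x\in\R^V:\sum_{v\in V}d_vx_v=0\Bigr\},\qquad
R_e(x):=\max_{v\in e}x_v-\min_{v\in e}x_v .
\]
Given a demand $s\in\R^V$ with $\1^\top s=0$, the \emph{Poisson problem} is
\[
\mathrm{OPT}:=\min_{x\in\Xzero}\cP(x),
\qquad
\cP(x):=\frac12\sum_{e\in E}w_eR_e(x)^2-\ip{s}{x}.
\]
Its dual has one variable $\eta_e$ per hyperedge, taken from $U_e:=\{\zeta\in\R^V:\supp(\zeta)\subseteq e,\ \1^\top\zeta=0\}$.
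We call $\eta\in\prod_eU_e$ \emph{feasible} if $B\eta:=\sum_e\eta_e$ equals $s$, and we set
\[
\cD^\star:=\min_{\eta\text{ feasible}}\cD(\eta),
\qquad
\cD(\eta):=\sum_{e\in E}\frac{\norm{\eta_e}_1^2}{8w_e}.
\]

\begin{definition}[Dyadic numbers]
For an integer $L\ge1$, a number is \emph{$L$-dyadic} if it equals $n2^{-i}$ for integers $n$ and $i$ with $0\le i\le L$ and $\log(|n|+1)\le L$.
An instance is $L$-dyadic if all its weights and demands are.
\end{definition}

\subsection{Our results}

We reprove the main theorem of \cite{Yos26} in the following form.

\begin{theorem}[Main theorem]
\label{thm:main}
Fix $C>0$.
Let $H$ be connected, let $\1^\top s=0$, and let the instance be $L$-dyadic with $L=\log^{O(1)}P$.
A deterministic algorithm computes, in $P^{1+o(1)}$ time, a rational point $x\in\Xzero$ and a dyadic feasible point $\eta$, all of whose coordinates have $\log^{O(1)}P$ bits, such that
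\[
0\le\cP(x)+\cD(\eta)\le\exp(-\log^CP).
\]
In particular, $\cP(x)\le\mathrm{OPT}+\exp(-\log^CP)$ and $\cD(\eta)\le\cD^\star+\exp(-\log^CP)$.
\end{theorem}

The statement in \cite{Yos26} allows randomization and also assumes that $w_e$, $1/w_e$, and $|s_v|$ are polynomially bounded, so Theorem~\ref{thm:main} contains it.
Determinism is inherited from the flow algorithm of \cite{BCKLPPSS23}.
What we prove is a reduction to linear min-cost flow (Theorem~\ref{thm:reduction}), and any exact flow algorithm can be substituted into it.
The companion result of \cite{Yos26} on regularized problems follows as well (Corollary~\ref{cor:regularized}).

\subsection{Technical overview}

The proof has three steps.

\paragraph{Step 1: a small linear network has a quadratic cost.}
The dual charges $\mu^2/(2w_e)$ for moving $\mu$ units across a hyperedge $e$.
Approximating this cost by parallel linear arcs takes one arc per linear piece, which is far too many at the required accuracy.
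Nested bridges do exponentially better.
The identity
\[
\tfrac12r^2=\tfrac12(2h-r)^2+2h(r-h)
\]
expresses the parabola on $[h,2h]$ through the parabola on $[0,h]$ and a linear term.
Four arcs implement this reflection, so each four arcs double the number of pieces.

\paragraph{Step 2: one linear instance encodes the dual.}
We take the lifted graph of \cite{Yos26} and replace each of its quadratic arcs by such a network.
The weights enter only through the capacities, so all data are dyadic and the instance can be solved exactly.
Flow conservation then says precisely that $B\eta=s$.

\paragraph{Step 3: the node potentials solve the primal.}
Let $x$ be the optimal node potentials on $V$.
Under reduced costs, the optimal flow inside a hyperedge is at least as cheap as any other flow there.
We compare it with the flow that sends about $w_eR_e(x)$ units from the lowest vertex of $e$ to the highest.
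This shows that $e$ contributes at most $w_e\delta^2/8$ to $\cP(x)+\cD(\eta)$, where $\delta$ is the grid spacing.

\medskip
The price is a network that is larger than that of \cite{Yos26} by a polylogarithmic factor.
In exchange, we avoid self-concordant barriers, oracle access to a real-valued flow, the support problem and its stability analysis, the rounding of budgets and demands, and the repair of the dual point.

\subsection{Related work}

\paragraph{Hypergraph Laplacian systems.}
The closest work is \cite{Yos26}.
From it we take the dual problem, the transport arcs that attach a hyperedge to its vertices, the use of min-cost-flow potentials as a primal point, and the ground-vertex reduction.
The hyperedgewise decomposition of the gap and the acyclicity bound on optimal flows also appear there.
The transport arcs have the shape of Lawler's network for hypergraph cuts \cite{Law73}.
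Everything we need from these sources is proved below.

\paragraph{Counting gadgets.}
Zadeh \cite{Zad73} built networks on which the successive shortest path algorithm takes exponentially many steps.
Disser and Skutella \cite{DS19} gave a simpler family, in which the successive paths have costs $0,1,\dots,2^k-1$, and used it to prove hardness results.
The network of Section~\ref{sec:gadget} is theirs, after shifting the path costs by $1/2$ and rescaling.
Lemma~\ref{lem:gadget} is essentially their lemma on path costs, stated in terms of total cost and given a direct proof.
Our contribution is to use this gadget to remove the quadratic costs from both the primal and the dual problem.
We do not know of an earlier use of this kind.

\paragraph{Linearizing quadratic costs.}
Repeated reflection also underlies the polyhedral approximation of the second-order cone by Ben-Tal and Nemirovski \cite{BN01}, Yarotsky's sawtooth approximation of the square \cite{Yar17}, and the relaxations derived from it \cite{BHH20}.
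Those constructions are not presented as flow networks.
For flows, the classical method is to solve a sequence of progressively finer linearizations \cite{Min84,HS90}, whereas we solve a single one.

\subsection{Organization}
Section~\ref{sec:prelim} records weak duality and the flow subroutine.
Sections~\ref{sec:gadget}, \ref{sec:lift}, and \ref{sec:gap} contain Steps~1, 2, and 3, and Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:gap}.
Section~\ref{sec:regularized} treats regularized problems.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Local gaps.}
Let $\ee_v$ denote the unit vector at $v$.
For $x\in\R^V$ and $\eta_e\in U_e$, define
\[
\gamma_e(x,\eta_e):=\frac{w_e}{2}R_e(x)^2+\frac{\norm{\eta_e}_1^2}{8w_e}-\ip{\eta_e}{x}.
\]
The positive and negative parts of $\eta_e$ each have mass $\norm{\eta_e}_1/2$, so $\ip{\eta_e}{x}\le R_e(x)\norm{\eta_e}_1/2$.
Hence
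\begin{equation}
\label{eq:gap-lower}
\gamma_e(x,\eta_e)\ge\frac{w_e}{2}\Bigl(R_e(x)-\frac{\norm{\eta_e}_1}{2w_e}\Bigr)^2 .
\end{equation}
Summing over the hyperedges gives weak duality: for every $x$ and every feasible $\eta$,
\begin{equation}
\label{eq:weak}
\cP(x)+\cD(\eta)=\sum_{e\in E}\gamma_e(x,\eta_e)\ge0 .
\end{equation}

\paragraph{Min-cost flows.}
A network is a directed graph in which each arc $a$ has a capacity $\kappa_a$ and a cost $c_a$.
A flow satisfies $0\le f_a\le\kappa_a$ and has $\cost(f):=\sum_ac_af_a$.
It meets a demand vector if inflow minus outflow equals the demand at every node.
We use the following published result, which \cite{Yos26} also uses, in its randomized form, for its second stage.

\begin{theorem}[Exact min-cost flow {\cite[Theorem~1.1]{CKLPPS25}, \cite[Theorem~1.1]{BCKLPPSS23}}]
\label{thm:mcf}
Consider a feasible instance with $m$ arcs, integral demands and capacities of absolute value at most $U$, and integral costs of absolute value at most $\Gamma$, where $U,\Gamma\ge2$.
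An integral min-cost flow can be computed in $m^{1+o(1)}\log U\log\Gamma$ time, with high probability by \cite{CKLPPS25} and deterministically by \cite{BCKLPPSS23}.
\end{theorem}

For node potentials $\pi$, the \emph{reduced cost} of an arc $a=(p,q)$ is $c^\pi_a:=c_a+\pi_p-\pi_q$.
The next lemma is standard (see \cite{AMO93}). We include the proof so that Theorem~\ref{thm:mcf} remains our only subroutine.

\begin{lemma}[Optimal potentials]
\label{lem:potentials}
Let $f$ be a min-cost flow for an instance as in Theorem~\ref{thm:mcf} with $n$ nodes.
There are integral potentials $\pi$ with $\norm{\pi}_\infty\le n\Gamma$ such that
\begin{equation}
\label{eq:slackness}
c^\pi_af_a\le c^\pi_ag_a\qquad\text{for every arc $a$ and every }g_a\in[0,\kappa_a].
\end{equation}
They can be found with one more min-cost-flow computation, on $O(m+n)$ arcs with capacities and demands at most $n$ and costs at most $\Gamma$ in absolute value.
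\end{lemma}

\begin{proof}
For each arc $a=(p,q)$, the residual graph has an arc $(p,q)$ of cost $c_a$ if $f_a<\kappa_a$, and an arc $(q,p)$ of cost $-c_a$ if $f_a>0$.
It has no negative cycle, since $f$ is optimal.
Add a root with a zero-cost arc to every node, and let $\pi$ be the distance from the root.
Then all arcs of this graph have nonnegative reduced cost.
Thus $c^\pi_a\ge0$ if $f_a<\kappa_a$ and $c^\pi_a\le0$ if $f_a>0$, which gives \eqref{eq:slackness}.

To compute $\pi$, give all arcs of this graph capacity $n$ and send one unit from the root to every other node at minimum cost.
The cost of any such flow is $\sum_p\pi_p$ plus its total reduced cost, and routing along a shortest-path tree makes the latter zero.
So an optimal flow uses only arcs of reduced cost zero.
Its support reaches every node from the root, and a search of the support reads off $\pi$.
\end{proof}

\section{From Quadratic Costs to Linear Costs}
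\label{sec:gadget}

This section is Step~1.
Fix $w,\delta>0$.
Following \cite{DS19}, we define networks $N_i=N_i(w,\delta)$ with source $z_i^-$ and sink $z_i^+$.
The network $N_0$ is a single arc $(z_0^-,z_0^+)$ of capacity $w\delta$ and cost $\delta/2$.
For $i\ge1$, put $h:=2^{i-1}\delta$ and obtain $N_i$ from $N_{i-1}$ by adding the nodes $z_i^-,z_i^+$ and four arcs of capacity $wh$ (Figure~\ref{fig:gadget}):
\begin{itemize}[itemsep=0pt]
\item the \emph{free arcs} $(z_i^-,z_{i-1}^-)$ and $(z_{i-1}^+,z_i^+)$, of cost $0$;
\item the \emph{bypass arcs} $(z_i^-,z_{i-1}^+)$ and $(z_{i-1}^-,z_i^+)$, of cost $h$.
\end{itemize}
Thus $N_i$ has $4i+1$ arcs.
A \emph{flow of value $\mu$} in $N_i$ sends $\mu$ units from $z_i^-$ to $z_i^+$ and is conserved at all other nodes.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Stealth,
  vtx/.style={circle,draw,thick,minimum size=9.5mm,inner sep=0pt,font=\small},
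  lab/.style={font=\small,sloped}]
\node[vtx] (s) at (-4.4,0) {$z_i^-$};
\node[vtx] (t) at (4.4,0) {$z_i^+$};
\node[vtx] (a) at (0,1.7) {$z_{i-1}^-$};
\node[vtx] (b) at (0,-1.7) {$z_{i-1}^+$};
\node[draw,rounded corners,fill=black!7,inner sep=5pt] (n) at (0,0) {$N_{i-1}$, value $\nu$};
\draw[->,thick] (s) -- node[lab,above] {cost $0$, flow $\nu+\beta$} (a);
\draw[->,thick] (b) -- node[lab,below] {cost $0$, flow $\nu+\alpha$} (t);
\draw[->,thick,dashed] (s) -- node[lab,below] {cost $h$, flow $\alpha$} (b);
\draw[->,thick,dashed] (a) -- node[lab,above] {cost $h$, flow $\beta$} (t);
\draw[thick] (a) -- (n);
\draw[->,thick] (n) -- (b);
\end{tikzpicture}
\caption{The network $N_i$, with $h=2^{i-1}\delta$. The four outer arcs have capacity $wh$, and the bypass arcs are dashed. Once the free arcs are full, the total flow can grow only if the flow through $N_{i-1}$ shrinks.}
\label{fig:gadget}
\end{figure}

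\begin{lemma}[The gadget interpolates a parabola]
\label{lem:gadget}
For every $i\ge0$ the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every flow of value $\mu$ in $N_i$ costs at least $\mu^2/(2w)$.
\item For every $r\in\{0,\delta,2\delta,\dots,2^i\delta\}$, some flow of value $wr$ in $N_i$ costs exactly $wr^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $N_0$, a flow of value $\mu\in[0,w\delta]$ costs $\mu\delta/2\ge\mu^2/(2w)$, with equality at both endpoints.
Now let $i\ge1$ and assume both claims for $N_{i-1}$.

A flow in $N_i$ consists of a flow of some value $\nu$ in $N_{i-1}$, amounts $\alpha,\beta\ge0$ on the bypass arcs, and amounts $\nu+\alpha$ and $\nu+\beta$ on the free arcs.
Its value is $\mu=\nu+\alpha+\beta\ge\nu$.
Adding the capacity constraints of the two free arcs gives $\mu+\nu\le2wh$.
The cost is therefore at least
\[
\frac{\nu^2}{2w}+h(\mu-\nu)\ \ge\ \frac{\nu^2}{2w}+\frac{(\mu+\nu)(\mu-\nu)}{2w}\ =\ \frac{\mu^2}{2w},
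\]
which proves (i).

For (ii), if $r\le h$, take $\alpha=\beta=0$ and the flow of value $wr$ in $N_{i-1}$.
If $h<r\le2h$, take $\alpha=\beta=w(r-h)$ and the flow of value $w(2h-r)$ in $N_{i-1}$.
Each free arc then carries exactly $wh$, the value is $wr$, and the cost is $w(2h-r)^2/2+2wh(r-h)=wr^2/2$.
\end{proof}

\section{A Lifted Network with Linear Costs}
\label{sec:lift}

This section is Step~2.
Fix $\delta>0$ and an integer $k\ge1$ such that $K:=2^k\delta$ satisfies
\begin{equation}
\label{eq:K}
w_eK>\norm{s}_1\qquad(\forall e\in E).
\end{equation}

\paragraph{The network.}
Start from the node set $V$.
For each hyperedge $e$, add a separate copy of $N_k(w_e,\delta)$, and call its source $e^-$ and its sink $e^+$.
For each $v\in e$, add \emph{transport arcs} $(v,e^-)$ and $(e^+,v)$ of cost $0$ and capacity $w_eK$.
The demand is $s$ on $V$ and zero elsewhere.
The resulting network $G$ has $2P+(4k+1)|E|$ arcs.

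\paragraph{Local flows.}
Let $A_e$ consist of the gadget arcs and the transport arcs of $e$.
A \emph{local flow} on $e$ is a flow $g$ on $A_e$ that is conserved at every node outside $V$.
Let $\mu(g)$ be the value that it sends through the gadget, and let $\zeta(g)\in\R^V$ be its net inflow on $V$:
\[
\zeta(g)_v:=g_{(e^+,v)}-g_{(v,e^-)}\quad(v\in e),\qquad\zeta(g)_v:=0\quad(v\notin e).
\]
The transport arcs entering $e^-$ carry $\mu(g)$ in total, and so do those leaving $e^+$.
Together with Lemma~\ref{lem:gadget}(i), this gives
\begin{equation}
\label{eq:local}
\zeta(g)\in U_e,\qquad
\norm{\zeta(g)}_1\le2\mu(g),\qquad
\cost(g)\ge\frac{\norm{\zeta(g)}_1^2}{8w_e}.
\end{equation}
A flow $f$ that meets the demand restricts to a local flow $f^e$ on each hyperedge.
The vectors $\eta_e:=\zeta(f^e)$ satisfy $B\eta=s$, so they form a feasible dual point.

\begin{lemma}[The capacities are large enough]
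\label{lem:capacity}
Some flow in $G$ meets the demand, and every min-cost flow $f$ satisfies $\mu(f^e)<w_eK$ for all $e\in E$.
\end{lemma}

\begin{proof}
Put $S:=\norm{s}_1/2$, which is both the total supply and the total positive demand.
For $u,v\in e$, consider the path $u\to e^-\to z_{k-1}^-\to e^+\to v$ through the gadget of $e$.
Its arcs have capacity at least $w_eK/2>S$.
Since $H$ is connected, every vertex of $V$ reaches every other one through arcs of capacity greater than $S$.
Match supplies to demands and route them along simple paths of such arcs.
No arc receives more than $S$, so the instance is feasible.

The zero-cost arcs lead from $z_{i-1}^+$ to $z_i^+$, from $z_k^+$ to $V$, from $V$ to $z_k^-$, and from $z_i^-$ to $z_{i-1}^-$.
They contain no directed cycle, and all other arcs have positive cost.
Hence the support of a min-cost flow $f$ contains no directed cycle, as canceling one would lower the cost.
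So $f$ is a sum of flows along simple paths of total value $S$, and $\mu(f^e)\le S<w_eK$.
\end{proof}

\section{Reading Off the Solution and Bounding the Gap}
\label{sec:gap}

This section is Step~3.
We bound the gap first and then count bits and running time.

\subsection{The gap bound}

\begin{proposition}[An optimal flow and its potentials form a certificate]
\label{prop:gap}
Let $f$ be a min-cost flow in $G$, and let $\pi$ satisfy \eqref{eq:slackness}.
Set $\eta_e:=\zeta(f^e)$, and let $x$ be $\pi|_V$ plus any constant.
Then
\[
\cP(x)+\cD(\eta)\le\frac{\delta^2}{8}\sum_{e\in E}w_e .
\]
\end{proposition}

\begin{proof}
Fix $e\in E$.
A local flow $g$ on $e$ is conserved outside $V$, and $\zeta(g)$ sums to zero, so
\[
\sum_{a\in A_e}c^\pi_ag_a=\cost(g)-\ip{\zeta(g)}{x}.
\]
By \eqref{eq:slackness}, the local flow $f^e$ minimizes this quantity.

Let $r\in\{0,\delta,\dots,K\}$.
Let $g$ send $w_er$ units from a vertex of $e$ minimizing $x$ to a vertex of $e$ maximizing $x$, crossing the gadget as in Lemma~\ref{lem:gadget}(ii).
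Then $\cost(g)=w_er^2/2$ and $\ip{\zeta(g)}{x}=w_erR_e(x)$.
Using \eqref{eq:local} and then the minimality of $f^e$, we get
\[
\frac{\norm{\eta_e}_1^2}{8w_e}-\ip{\eta_e}{x}
\ \le\ \cost(f^e)-\ip{\eta_e}{x}
\ \le\ \frac{w_er^2}{2}-w_erR_e(x).
\]
Adding $w_eR_e(x)^2/2$ yields
\begin{equation}
\label{eq:gap-upper}
\gamma_e(x,\eta_e)\le\frac{w_e}{2}\bigl(R_e(x)-r\bigr)^2
\qquad\text{for all }r\in\{0,\delta,\dots,K\}.
\end{equation}

By \eqref{eq:local} and Lemma~\ref{lem:capacity}, we have $\norm{\eta_e}_1/(2w_e)<K$.
If $R_e(x)>K$, then \eqref{eq:gap-lower} gives $\gamma_e(x,\eta_e)>\frac{w_e}{2}(R_e(x)-K)^2$, contradicting \eqref{eq:gap-upper} at $r=K$.
So $R_e(x)\in[0,K]$, and some grid point $r$ lies within $\delta/2$ of it.
Therefore $\gamma_e(x,\eta_e)\le w_e\delta^2/8$, and \eqref{eq:weak} completes the proof.
\end{proof}

\subsection{The solver}

\begin{algorithm}[ht]
\caption{Hypergraph Poisson solver}
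\label{alg:solver}
\begin{algorithmic}[1]
\Require A connected $L$-dyadic instance $(H,s)$ with $\1^\top s=0$, and an integer $t\ge0$.
\Ensure A point $x\in\Xzero$ and a feasible $\eta$ with $\cP(x)+\cD(\eta)\le2^{-t}$.
\State Let $\delta=2^{-j}$ for the least integer $j\ge0$ with $\delta^2\sum_ew_e\le2^{-t}$.
\State Build $G$ for the least integer $k\ge1$ that satisfies \eqref{eq:K}.
\State Compute a min-cost flow $f$ in $G$ and potentials $\pi$ that satisfy \eqref{eq:slackness}.
\State \Return $x_v=\pi_v-\sum_{u\in V}d_u\pi_u/\sum_{u\in V}d_u$ and $\eta_e=\zeta(f^e)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Reduction to linear min-cost flow]
\label{thm:reduction}
Let $\ell:=L+t+\lceil\log_2P\rceil$.
Algorithm~\ref{alg:solver} returns a rational $x\in\Xzero$ and a dyadic feasible $\eta$, with $O(\ell)$ bits per coordinate, such that $0\le\cP(x)+\cD(\eta)\le2^{-t}$.
It solves two integral min-cost-flow instances, each with $O(P\ell)$ arcs and $O(\ell)$-bit data, and performs $P\ell^{O(1)}$ further bit operations.
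\end{theorem}

\begin{proof}
The point $x$ lies in $\Xzero$ by construction, and $\eta$ is feasible by Section~\ref{sec:lift}.
The gap bounds are \eqref{eq:weak} and Proposition~\ref{prop:gap}.

We have $|V|,|E|\le P$, $2^{-L}\le w_e\le2^{O(L)}$, and $|s_v|\le2^{O(L)}$.
Hence $j,k=O(\ell)$, and $G$ has $O(P\ell)$ nodes and arcs.
Multiply the capacities and demands by $2^L/\delta$ and the costs by $2/\delta$.
All of them become integers of $O(\ell)$ bits.
One flow computation finds an integral optimal flow, and a second finds integral potentials by Lemma~\ref{lem:potentials}.
Multiplying these by $2^{-L}\delta$ and $\delta/2$, respectively, gives dyadic $f$ and $\pi$ with $O(\ell)$-bit entries that satisfy \eqref{eq:slackness}.
Each coordinate of $\eta$ is a difference of two entries of $f$.
Each coordinate of $x$ is an entry of $\pi$ minus a ratio of two $O(\ell)$-bit dyadic numbers.
Apart from the two flow computations, the algorithm performs $O(P\ell)$ arithmetic and graph operations on $O(\ell)$-bit numbers.
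\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} with $t=\lceil2\log^CP\rceil$, so that $2^{-t}\le\exp(-\log^CP)$ and $\ell=\log^{O(1)}P$.
By Theorem~\ref{thm:mcf}, the running time is $(P\ell)^{1+o(1)}\ell^{O(1)}=P^{1+o(1)}$.
Weak duality \eqref{eq:weak} gives $\mathrm{OPT}\ge-\cD(\eta)$ and $\cD^\star\ge-\cP(x)$.
So both $\cP(x)-\mathrm{OPT}$ and $\cD(\eta)-\cD^\star$ are at most $\cP(x)+\cD(\eta)$.
\end{proof}

\begin{remark}[Faster flow algorithms]
A recent preprint of Wice \cite[Theorem~2.1]{Wic26} gives a Las Vegas algorithm for integral min-cost flow with expected time $(m+n)\log^{O(1)}(n+U+\Gamma)$.
Using it in place of Theorem~\ref{thm:mcf} turns Theorem~\ref{thm:reduction} into a solver with nearly linear expected time $P\ell^{O(1)}$.
Nothing else in this paper relies on that preprint.
\end{remark}

\section{Regularized Problems}
\label{sec:regularized}

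The ground-vertex reduction of \cite{Yos26} applies unchanged, and we recall it for completeness.
Here $H$ may be disconnected and $s$ need not sum to zero, but every $d_v$ must be positive.
For $\lambda>0$, $x\in\R^V$, and $\eta\in\prod_eU_e$, let
\[
\cP_\lambda(x):=\cP(x)+\frac\lambda2\sum_{v\in V}d_vx_v^2,
\qquad
\cD_\lambda(\eta):=\cD(\eta)+\sum_{v\in V}\frac{(s_v-(B\eta)_v)^2}{2\lambda d_v}.
\]

\begin{corollary}[Regularized solver]
\label{cor:regularized}
Fix $C>0$, and let the instance and $\lambda$ be $\log^{O(1)}P$-dyadic.
A deterministic $P^{1+o(1)}$-time algorithm computes a rational $x$ and a dyadic $\eta$, with $\log^{O(1)}P$ bits per coordinate, that minimize $\cP_\lambda$ and $\cD_\lambda$ up to an additive $\exp(-\log^CP)$ and satisfy $0\le\cP_\lambda(x)+\cD_\lambda(\eta)\le\exp(-\log^CP)$.
\end{corollary}

\begin{proof}
Add a vertex $v_0$ with demand $-\1^\top s$ and, for each $v\in V$, a hyperedge $\{v,v_0\}$ of weight $\lambda d_v$.
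The new instance is connected and $\log^{O(1)}P$-dyadic, and its incidence size lies between $P$ and $3P$.
Its normalized primal points $\bar x$ correspond bijectively to points $x\in\R^V$ via $x_v=\bar x_v-\bar x_{v_0}$.
Its feasible dual points correspond bijectively to points $\eta\in\prod_{e\in E}U_e$, because feasibility forces the variable of $\{v,v_0\}$ to be $(s_v-(B\eta)_v)(\ee_v-\ee_{v_0})$.
Under these correspondences its two objectives are $\cP_\lambda(x)$ and $\cD_\lambda(\eta)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMO93}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}.
Prentice Hall, 1993.

\bibitem{BHH20}
B.~Beach, R.~Hildebrand, and J.~Huchette.
Compact mixed-integer programming relaxations in quadratic optimization.
arXiv:2011.08823, 2020.

\bibitem{BN01}
A.~Ben-Tal and A.~Nemirovski.
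On polyhedral approximations of the second-order cone.
\emph{Math. Oper. Res.}, 26(2):193--205, 2001.

\bibitem{BCKLPPSS23}
J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{FOCS}, 2023. arXiv:2309.16629.

\bibitem{CLTZ18}
T.-H.~H. Chan, A.~Louis, Z.~G. Tang, and C.~Zhang.
Spectral properties of hypergraph Laplacian and approximation algorithms.
\emph{J. ACM}, 65(3), 2018.

\bibitem{CKLPPS25}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
\emph{J. ACM}, 2025. arXiv:2203.00671.

\bibitem{DS19}
Y.~Disser and M.~Skutella.
The simplex algorithm is NP-mighty.
\emph{ACM Trans. Algorithms}, 15(1), 2019. arXiv:1311.5935.

\bibitem{FSY18}
K.~Fujii, T.~Soma, and Y.~Yoshida.
Polynomial-time algorithms for submodular Laplacian systems.
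arXiv:1803.10923, 2018.

\bibitem{HSJR13}
M.~Hein, S.~Setzer, L.~Jost, and S.~S. Rangapuram.
The total variation on hypergraphs: learning on hypergraphs revisited.
In \emph{NIPS}, 2013.

\bibitem{HS90}
D.~S. Hochbaum and J.~G. Shanthikumar.
Convex separable optimization is not much harder than linear optimization.
\emph{J. ACM}, 37(4):843--862, 1990.

\bibitem{Law73}
E.~L. Lawler.
Cutsets and partitions of hypergraphs.
\emph{Networks}, 3(3):275--285, 1973.

\bibitem{Min84}
M.~Minoux.
A polynomial algorithm for minimum quadratic cost flow problems.
\emph{European J. Oper. Res.}, 18(3):377--387, 1984.

\bibitem{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM J. Matrix Anal. Appl.}, 35(3):835--885, 2014.

\bibitem{Wic26}
A.~Wice.
Maximum flow and minimum-cost flow in near-linear time.
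arXiv:2612.21496, 2026.

\bibitem{Yar17}
D.~Yarotsky.
Error bounds for approximations with deep ReLU networks.
\emph{Neural Networks}, 94:103--114, 2017.

\bibitem{Yos26}
Y.~Yoshida.
Solving hypergraph Laplacian systems in almost-linear time.
arXiv:2604.27651, 2026.

\bibitem{Zad73}
N.~Zadeh.
A bad network problem for the simplex method and other minimum cost flow algorithms.
\emph{Math. Programming}, 5:255--266, 1973.

\end{thebibliography}
\end{document}
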